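# Finite Undecidability in O-minimal Fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that no o-minimal expansion of an ordered field is finitely axiomatisable. In fact every finite set of sentences true in such a structure has a model defining $\mathbb Z$, so its set of consequences is undecidable. For real closed fields this is a theorem of Ziegler. If the structure is not semialgebraic, the model can be chosen real closed and satisfying all true sentences in a given number of variables. For the real exponential field it can also satisfy the intermediate value theorem and Rolle's theorem for all terms.

## 1. Introduction

We answer the following question.

**Problem 1.1.** *Can the complete theory of an o-minimal expansion of an ordered field be finitely axiomatised?*

The corresponding question for $\aleph_1$-categorical theories was settled by Hrushovski [8]: the finitely axiomatisable ones are locally modular, and so define no infinite field. Rennet [12] showed that the theory common to *all* o-minimal fields in a proper extension of the language of ordered rings is not recursively axiomatisable, but this does not concern any single structure. We know of no earlier answer to Problem 1.1, even for the real exponential field $\mathbb R_{\exp}$.

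A finitely axiomatised complete theory is decidable, so one may ask a more demanding question.

**Problem 1.2.** *Does the theory of some o-minimal field have a decidable, finitely axiomatised subtheory?*

**Definition 1.3** ([16], following [14]). A theory is *finitely undecidable* if each of its finite subsets has an undecidable set of consequences.

Ziegler [19] proved that the theory RCF of real closed fields is finitely undecidable. His models omit roots of large prime degree, and this fails in richer languages: in $\mathbb R_{\exp}$ the single expression $\exp(\log(x)/q)$ supplies all $q$-th roots. We omit solutions of large transcendental systems instead.

Let $T$ be the complete theory of an o-minimal expansion of an ordered field. Call $T$ *semialgebraic* if, in some model, every symbol has a semialgebraic interpretation (with parameters). Let $T^{(k)}$ be the set of sentences of $T$ that use at most $k$ distinct variables, each of which may be reused. Our main result is:

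**Theorem (2.2 + 5.2).** *Suppose the language of $T$ is finite.*

1. *Every finite subset of $T$ holds in an expansion of an ordered field in which $\mathbb Z$ is definable.*
2. *If $T$ is not semialgebraic, then for every $k$ there is a real closed model of $T^{(k)}$ in which $\mathbb Z$ is definable.*

**Corollary 5.3.** *Every o-minimal expansion of an ordered field has a finitely undecidable theory. In particular, that theory is not finitely axiomatisable.*

Thus both problems have negative answers. In early work on Tarski's exponential function problem, Dahn and Wolter [4, 18] considered as axioms the intermediate value property and Rolle's theorem for terms in one variable. We show that these schemes do not suffice either.

**Corollary 6.3.** *Add to RCF the universal theory of $\mathbb R_{\exp}$, the intermediate value and Rolle schemes for terms, and any finitely many sentences true in $\mathbb R_{\exp}$. The resulting theory is incomplete and undecidable.*

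All these results are unconditional. From Ziegler we take the plan of closing a field under what the axioms demand while keeping prescribed equations unsolvable. We protect those equations with derivations, in the manner of Ax [1], where he uses valuations. The central step (§4) shows that the solution of a large generic system stays generic when definable functions of few variables are adjoined. It uses a formal variant of the theorem of Bochner and Martin [3] on separately algebraic functions. The closest earlier results we know on complexity of this kind are Gabrielov's counterexamples to quantifier elimination for exponential expressions [7] and Randriambololona's separation of restricted analytic functions by arity [11].

Undecidability will always come from the following classical theorem. See [15], and [16, §1] for the version with parameters.

**Theorem 1.4** (Tarski–Mostowski–Robinson). *Let $K$ be an expansion of a field of characteristic $0$ in a finite language. If $\mathbb Z$ is definable in $K$ with parameters, then every set of sentences true in $K$ has an undecidable set of consequences.*

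**Remark 1.5** (Conventions). "Definable" allows parameters unless a base is named. The language is finite except in Corollary 5.3. We work in a monster model of $T$ and use the basic theory of o-minimal fields [5] freely. In particular, definable closure $\operatorname{dcl}$ is a pregeometry, and definably closed sets are elementary submodels.

## 2. The Semialgebraic Case

Ziegler's theorem, in the form recorded in [16, Theorem 2.1], is the following.

**Theorem 2.1** (Ziegler [19]). *For each prime $q$ there is a field $K_q\subseteq\mathbb R$ in which $\mathbb Z$ is definable, and such that every proper finite extension of $K_q$ inside $\mathbb R$ has degree divisible by $q$.*

**Corollary 2.2.** *If $T$ is semialgebraic, every finite $\Sigma\subseteq T$ holds in an expansion of some $K_q$.*

*Proof.* Choose semialgebraic definitions of the symbols, with parameters $c$. Let $\rho$ be the sentence of ordered rings saying that, for some $c$, these definitions give a structure satisfying $\Sigma$. Since RCF is complete, $\rho$ follows from finitely many of its axioms. Every real root of a nonzero polynomial over $K_q$ of degree less than $q$ lies in $K_q$. So $K_q\models\rho$ for large $q$. ∎

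In the remaining case there is a function that is nowhere algebraic.

**Lemma 2.3.** *If $T$ is not semialgebraic, there are a countable model $P$ and a $P$-definable function $f$ on $[-1,1]$ such that:*

1. *$f$ is $C^r$ for every $r$, and $|f|,|f'|\le1$;*
2. *$f(x)$ is transcendental over $P(x)$ for every $x\in[-1,1]\setminus P$.*

*Proof.* Let $P_0$ be a countable model. Suppose $\operatorname{dcl}(P_0,a)$ is algebraic over $P_0(a)$ for every tuple $a$. The type of an element over $P_0\cup a$ is then determined by its position in the order on the real closure of $P_0(a)$. By induction on length, types over $P_0$ are determined by their ordered field parts. Compactness then makes $T$ semialgebraic, contrary to assumption.

Take a shortest tuple for which this fails, and absorb all but its last entry into the base. We obtain a countable model $P_1$, an element $a\notin P_1$, and a $P_1$-definable function $g$ with $g(a)$ transcendental over $P_1(a)$.

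Let $W_d$ be the Wronskian of the functions $x^ig(x)^j$, for $0\le i,j\le d$. Differentiation with respect to $a$ makes $\operatorname{dcl}(P_1,a)$ a differential field with constants $P_1$. Hence $W_d(a)\ne0$ for every $d$. Choose $\varepsilon>0$ so that every point of $I=[a-\varepsilon,a+\varepsilon]$ has the same type as $a$ over $P_1$, and put $P=\operatorname{dcl}(P_1,a,\varepsilon)$. On $I$ the function $g$ is $C^r$ for every $r$, and no $W_d$ vanishes.

A nontrivial polynomial relation over $P$ between $x$ and $g(x)$, with $x\in I\setminus P$, would hold on an interval around $x$. This would force some $W_d(x)$ to vanish. So we may take $f(x)=c\,g(a+\varepsilon x)$ with $c\in P$ small and positive. ∎

## 3. A Pencil of Equations

Fix $P$ and $f$ with the two properties in Lemma 2.3. Fix $k\ge1$, and put
$$N=2k+2,\qquad D=N^2+N.$$
Write $\langle w\rangle=\operatorname{dcl}(P,w)$, and let $\operatorname{rk}$ denote $\operatorname{dcl}$-rank over $P$. We regard a $D$-tuple as a pair $(A,b)$, consisting of an $N\times N$ matrix and a column vector.

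Choose $D$-tuples $p_0,p_1$ with entries in $(0,\frac1{4N})$ such that $t=(p_0,p_1)$ has rank $2D$. Put $M=\langle t\rangle$. For $u\in M\cap[0,1]$, write
$$p(u)=p_0+up_1=(A(u),b(u)).$$
Applying $f$ coordinatewise, consider the system
$$x=b(u)+A(u)f(x),\qquad x\in[-1,1]^N.\tag{$E_u$}$$
Its right side is a map $\Phi$ of the cube to itself, with Lipschitz constant $\frac12$ in the maximum norm. The function $\|x-\Phi(x)\|$ attains a minimum on the cube. That minimum is $0$, since replacing $x$ by $\Phi(x)$ at least halves the value. Thus $(E_u)$ has a unique solution $x(u)$, and its entries lie in $\langle p(u)\rangle$.

Put $X=\{1,\frac12,\frac13,\dots\}$. We shall find a field in which $(E_u)$ is unsolvable precisely when $u\in X$.

Each element of $M$ is a $P$-definable function of $t$. Partial differentiation therefore gives commuting derivations $\partial_1,\dots,\partial_{2D}$ of $M$. They vanish on $P$ and satisfy the chain rule for $P$-definable $C^1$ functions (cf. [6, §2]). We use three standard facts.

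- **(D1)** If $g\in\langle w\rangle$, there are $g_j\in\langle w\rangle$ with $\partial_ig=\sum_jg_j\,\partial_iw_j$ for all $i$.
- **(D2)** The matrix $(\partial_iw_j)$ has rank $\operatorname{rk}(w)$. In particular the field of constants is $P$.
- **(D3)** Let $C$ be the field of constants of some set of derivations of $M$. Any subfield $E$ stable under these derivations is linearly disjoint from $C$ over $E\cap C$.

For (D1), pass to a maximal independent subtuple of $w$. For (D2), extend that subtuple to a basis of $M$ and differentiate $t$ as a function of this basis. For (D3), differentiate a shortest linear relation having one coefficient equal to $1$.

Let $m\in X$, and write $(A,b)=p(m)$, $x=x(m)$ and $y=f(x)$. Since $b=x-Ay$, the $2D$ entries of $(A,x,p_1)$ generate $M$ over $P$ under $\operatorname{dcl}$. They are therefore $\operatorname{dcl}$-independent. If $\eta$ is an $M$-linear combination of the $\partial_i$, then
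$$\bigl(I-A\operatorname{diag}f'(x)\bigr)\,\eta x=(\eta A)y+\eta b.\tag{1}$$
The matrix on the left is invertible, because $A\operatorname{diag}f'(x)$ has norm at most $\frac12$.

By Lemma 2.3(2), $y_j$ is transcendental over $P(x_j)$. Extend it to a transcendence basis of
$$P\bigl(x_j,f(x_j),f'(x_j),f''(x_j),\dots\bigr)$$
over $P(x_j)$. Let $Z_m$ be the compositum of these $N$ fields, and let $B_m$ be the union of the $N$ bases. Thus $y\subseteq B_m$, and $Z_m$ is algebraic over $P(x,B_m)$.

**Lemma 3.1.** *$B_m$ is algebraically independent over $P(t)$.*

*Proof.* Apply (D3) to partial differentiation in $x_j$ with respect to the basis $(A,x,p_1)$. It shows that the $j$-th field above is linearly disjoint over $P$ from $\langle A,p_1,(x_i)_{i\ne j}\rangle$. Hence the entries of $A,p_1,x,B_m$ are algebraically independent over $P$. The invertible substitution $b=x-Ay$ shows the same for $A,p_1,b,B_m$. Finally, $P(t)=P(A,b,p_1)$. ∎

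**Definition 3.2.** A subfield $L\subseteq M$ is *admissible* if it contains $P(t)$ and is stable under every $\partial_i$.

If $L$ is admissible and $w$ is a tuple from $L$, then the compositum $L\langle w\rangle$ is admissible, by (D1).

## 4. Constants of the Generic Solution

Fix $m\in X$, keep the notation $A,b,x,y$, and write $Z=Z_m$ and $B=B_m$. This section proves the following.

**Proposition 4.1.** *Let $L$ be admissible, with $B$ algebraically independent over $L$. Let $w$ be a tuple from $L$ such that*
$$\operatorname{rk}(w,p(m))-\operatorname{rk}(w)\ge D-k.$$
*Then $B$ is algebraically independent over $L\langle w\rangle$.*

Fix such $L$ and $w$, and put
$$\mathfrak D=\Bigl\{\delta\in\sum_iL\,\partial_i:\ \delta w=0\Bigr\}.$$
This $L$-vector space preserves $L$ and is closed under Lie brackets. Let $C\subseteq M$ be its field of constants. By (D1), $\langle w\rangle\subseteq C$. By (D2), the subspace
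$$\mathcal A=\{(\delta A,\delta b):\delta\in\mathfrak D\}\subseteq L^D$$
has codimension at most $k$.

**Lemma 4.2.** *Let $z$ be an $N$-tuple in a field $\Omega\supseteq L(y)$, with $(y,z)$ algebraically independent over $L$. Then the vectors*
$$\bigl((\delta A)y+\delta b,\ (\delta A)z\bigr),\qquad\delta\in\mathfrak D,$$
*span $\Omega^{2N}$.*

*Proof.* Otherwise some nonzero $(\alpha,\beta)\in\Omega^{2N}$ is orthogonal to all of them. The matrix with rows $(\alpha_jy+\beta_jz,\ \alpha_j)$ then lies in $\mathcal A^\perp\otimes_L\Omega$. Its entries therefore lie in a field $L'$ generated over $L$ by at most $k$ elements.

Choose $j$ with $(\alpha_j,\beta_j)\ne(0,0)$. If $\alpha_j\ne0$, then $y\subseteq L'(\beta_j,z)$, so $2N\le k+1+N$. If $\alpha_j=0$, then $z\subseteq L'(\beta_j)$, so $N\le k+1$. Both are impossible. ∎

**Lemma 4.3.** *Every $h\in LZ\cap C$ is algebraic over $L$.*

*Proof.* Since $x=b+Ay$, the field $LZ$ is algebraic over $L(B)$. Choose a finite set $B_0$ with $y\subseteq B_0\subseteq B$ and $h$ algebraic over $L(B_0)$. Let $F$ be the relative algebraic closure of $L(B_0)$ in $M$. List the entries of $(x,B_0)$ as $s=(s_1,\dots,s_n)$.

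The idea is to view $h$ as a function of $s$ and show that it is algebraic along a generic line. It is then an algebraic function of $s$, and this will force it to be constant.

**Step 1: $h$ is a function of $s$.** For $\delta\in\mathfrak D$, let $\delta^0$ be the derivation of $F$ that agrees with $\delta$ on $L$ and kills $B_0$. Then
$$\delta^0x=(\delta A)y+\delta b.$$
For $\beta\in B_0$, let $\partial_\beta$ be partial differentiation in $\beta$ over $L$. Let $\mathfrak g$ be the $F$-span of all the $\delta^0$ and $\partial_\beta$. It is closed under brackets, since $[\delta^0,\epsilon^0]=[\delta,\epsilon]^0$ and the $\partial_\beta$ commute with all the generators.

By Lemma 4.2, the map $\mathfrak g\to F^n$ given by $\xi\mapsto\xi s$ is onto. Let $\mathfrak g_0$ be its kernel, and choose $\xi_1,\dots,\xi_n\in\mathfrak g$ with $\xi_is_j=1$ for $i=j$ and $\xi_is_j=0$ otherwise. Let $G\subseteq F$ be the field of constants of $\mathfrak g_0$. We have
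$$[\xi_i,\mathfrak g_0]\subseteq\mathfrak g_0,\qquad[\xi_i,\xi_j]\in\mathfrak g_0.$$
So the $\xi_i$ preserve $G$ and commute on it. Any $\xi\in\mathfrak g$ agrees on $G$ with $\sum_i(\xi s_i)\xi_i$.

Clearly $s\subseteq G$. We claim that $h\in G$. An element of $\mathfrak g_0$ kills $B_0$, so it has the form $\xi=\sum c_i\delta_i^0$, where
$$\sum c_i\bigl((\delta_iA)y+\delta_ib\bigr)=0.$$
Put $\eta=\sum c_i\delta_i$, a derivation of $M$. Equation (1) gives $\eta x=0$, so $\eta$ kills $Z$. Thus $\eta$ and $\xi$ agree on $L(B_0)$, and hence on $F$. As $h\in C$, we get $\xi h=\eta h=0$.

Consider the Taylor homomorphism
$$\Theta:G\to G[[\tau_1,\dots,\tau_n]],\qquad\Theta(g)=\sum_\alpha\frac{\xi^\alpha g}{\alpha!}\,\tau^\alpha.$$
It satisfies $\Theta(s_i)=s_i+\tau_i$. Put $H=\Theta(h)$.

**Step 2: $H$ is algebraic along a generic line.** Let $v=(v_\beta)_{\beta\in B_0}$ be indeterminates over $F$, and extend all derivations of $F$ to $F(v)$ by letting them kill $v$. Let $z$ be the subtuple of $v$ indexed by $y$. Put
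$$\nu=\sum_\beta v_\beta\partial_\beta,\qquad v'=\nu s=(Az,v).$$

The tuple $v'$ is algebraically independent over $G$. Indeed, $v$ is independent over $F$. By Lemma 4.2, the $F(v)$-linear combinations of elements of $\mathfrak g_0$ take every possible value on the $N$-tuple $Az$. These combinations kill $G(v)$, so $Az$ is algebraically independent over $G(v)$.

On $G$ we have $\nu=\sum v_i'\xi_i$, and $\nu v'=0$. For a formal variable $\lambda$, it follows that
$$\exp(\lambda\nu)h=H(\lambda v').$$
Take a nonzero polynomial $Q$ over $L$ with $Q(B_0,h)=0$. Applying the ring homomorphism $\exp(\lambda\nu)$ gives
$$Q\bigl(B_0+\lambda v,\ H(\lambda v')\bigr)=0.$$
Thus finitely many of the series $\lambda^iH(\lambda v')^j$ are linearly dependent over $F(v)$. Their coefficients lie in $G[v']$, so there is a nontrivial relation
$$\sum_{i,j}q_{ij}(v')\,\lambda^iH(\lambda v')^j=0,\qquad q_{ij}\in G[v'].\tag{2}$$

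**Step 3: $h$ is an algebraic function of $s$.** Give the entries of $v'$ degree $1$ and give $\lambda$ degree $-1$. Every term of $H(\lambda v')$ has degree $0$. Taking a homogeneous component of (2), we may assume that each $q_{ij}$ is homogeneous of degree $i+d$, for a fixed integer $d$. Multiplying by $\lambda^d$ and using the independence of $v'$ over $G$, we obtain
$$\sum_j\Bigl(\sum_iq_{ij}(\tau)\Bigr)H(\tau)^j=0.$$
This relation is nontrivial, since for fixed $j$ the nonzero $q_{ij}$ have distinct degrees.

Rewrite its coefficients as polynomials in $s+\tau$. We find distinct monomials $\mu_1,\dots,\mu_r$ in $(s,h)$ and $c_1,\dots,c_r\in G$, not all zero, with
$$\sum_lc_l\,\xi^\alpha\mu_l=0\quad\text{for every multi-index }\alpha.$$
Choose a shortest such relation, with $c_1=1$. Applying $\xi_i$ shows that the elements $\xi_ic_l$ give a shorter one, so they all vanish. Hence the $c_l$ lie in the field $C_0$ of constants of $\mathfrak g$. The dual derivations $\xi_i$ show that $s$ is algebraically independent over $C_0$. Therefore $h$ is algebraic over $C_0(s)$.

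**Step 4: conclusion.** Elements of $C_0$ are killed by every $\partial_\beta$, so they are algebraic over $L$. On such elements $\delta^0$ agrees with $\delta$. Thus $P\subseteq C_0\subseteq C$.

By Lemma 4.2 and (1), there are $M$-linear combinations $\eta_1,\dots,\eta_N$ of elements of $\mathfrak D$ such that $\eta_jx$ is the $j$-th standard basis vector. They kill $C$, and they act on $Z$ as the partial derivatives in $x_1,\dots,x_N$. In particular they preserve $Z$, and their constants in $Z$ are $P$. By (D3), $Z$ and $C$ are linearly disjoint over $P$. Hence $C_0Z$ and $C$ are linearly disjoint over $C_0$.

Now $h\in C$ is algebraic over $C_0Z$, because $s\subseteq Z$. So $h$ is algebraic over $C_0$, and therefore over $L$. ∎

*Proof of Proposition 4.1.* The field $E=LZ$ is stable under $\mathfrak D$, by (1) and the chain rule. By Lemma 4.3, $E_0=E\cap C$ is algebraic over $L$. By (D3), $E$ and $C$ are linearly disjoint over $E_0$, so $E$ and $LC$ are linearly disjoint over $LE_0$. The set $B\subseteq E$ is algebraically independent over $LE_0$. It therefore remains so over $LC\supseteq L\langle w\rangle$. ∎

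## 5. O-minimal Fields: The General Case

**Construction.** Consider the subfields $L\subseteq M$ satisfying the rule
$$L\text{ is admissible, and }B_m\text{ is algebraically independent over }L\text{ for every }m\in X.\tag{$\star$}$$
By Lemma 3.1, $P(t)$ satisfies $(\star)$. The rule is preserved by unions of chains. Let $K$ be a maximal field satisfying it.

**Lemma 5.1.** *The field $K$ has the following properties.*

1. *$K$ is real closed.*
2. *$\langle w\rangle\subseteq K$ for every $w\in K^k$.*
3. *For $u\in K\cap[0,1]$, we have $x(u)\in K^N$ if and only if $u\notin X$.*

*Proof.* (1) The relative algebraic closure of $K$ in $M$ satisfies $(\star)$, so it equals $K$.

(2) For every $m\in X$ we have $\operatorname{rk}p(m)=D$ and $\operatorname{rk}(w)\le k$. By Proposition 4.1, $K\langle w\rangle$ satisfies $(\star)$, so it equals $K$.

(3) Suppose $u\notin X$, and let $m\in X$. Since $u\ne m$, we can recover $t$ from $u$, $p(u)$ and $p(m)$. Hence
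$$\operatorname{rk}(p(u),p(m))-\operatorname{rk}(p(u))\ge(2D-1)-D\ge D-k.$$
Proposition 4.1, with $w=p(u)$, shows that $K\langle p(u)\rangle$ satisfies $(\star)$. So $x(u)\in K^N$.

Conversely, if $m\in X$ and $x(m)\in K^N$, then (2) puts the entries of $f(x(m))$ in $K$. But these belong to $B_m$, contradicting $(\star)$. ∎

**Theorem 5.2.** *If $T$ is not semialgebraic, then for every $k$ there is a real closed model of $T^{(k)}$ in which $\mathbb Z$ is definable.*

*Proof.* Take $P$ and $f$ from Lemma 2.3. Increase $k$ so that it bounds the arities of the symbols and the number of variables in a formula over $P$ defining $f$. Construct $K$ for this $k$. By Lemma 5.1(2), $K$ is a substructure of $M$.

Every formula over $P$ in at most $k$ variables has the same truth value in $K$ and in $M$. This follows by induction on the formula. For the quantifier step, suppose $M\models\exists z\,\psi(z,w)$, where $w$ is a tuple of at most $k$ elements of $K$. There is then a witness in the elementary submodel $\langle w\rangle$, which is contained in $K$.

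Thus $K\models T^{(k)}$, and the restriction of $f$ to $K$ is definable in $K$. By Lemma 5.1(3),
$$X=\{u\in K\cap[0,1]:\ (E_u)\text{ has no solution in }K\}.$$
This defines $X$ in $K$, with parameters from $P\cup t$. Taking reciprocals defines the positive integers, and hence $\mathbb Z$. ∎

**Corollary 5.3.** *The theory $T$ of any o-minimal expansion of an ordered field, in any language, is finitely undecidable and not finitely axiomatisable.*

*Proof.* Let $\Sigma\subseteq T$ be finite. Pass to the o-minimal reduct to the ordered ring symbols and the symbols occurring in $\Sigma$. By Corollary 2.2 or Theorem 5.2, $\Sigma$ has a model defining $\mathbb Z$. Theorem 1.4 shows that the consequences of $\Sigma$ are undecidable. That model is not o-minimal, so $\Sigma$ does not axiomatise $T$. ∎

## 6. The Real Exponential Field

The structure $\mathbb R_{\exp}$ is o-minimal by Wilkie's theorem [17]. Take $P=\operatorname{dcl}(\emptyset)$ and $f(x)=e^x/3$, which have the properties in Lemma 2.3. Choose $t$ in $\mathbb R$. Then $K\subseteq M\subseteq\mathbb R$, and $B_m$ consists of the entries of $f(x(m))$.

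A *term over $K$* is built from variables and elements of $K$ using the field operations and $\exp$. We evaluate it only where no denominator vanishes. Such a term may contain arbitrarily many parameters, so Lemma 5.1(2) does not account for its zeros.

We need the following relative form of Ax's theorem.

**Theorem 6.1** (Ax [1]; Rosenlicht [13, Theorem 1 and Proposition 4]). *Let $L\subseteq M$ be differential fields of characteristic $0$ with the same constants. Let $a_i\in M$ and $e_i\in M^\times$, for $1\le i\le r$, satisfy $\partial e_i=e_i\,\partial a_i$ for each of the given derivations. If $\operatorname{trdeg}L(a,e)/L<r$, then $\prod e_i^{n_i}$ is algebraic over $L$ for some integers $n_i$, not all zero.*

**Theorem 6.2.** *Let $n\le k$. Every nonsingular real zero of a system of $n$ terms over $K$ in $n$ unknowns lies in $K^n$.*

*Proof.* We use the usual predimension calculus for exponential fields (cf. [9]). The field $K$ is real closed, and closed under $\exp$ and $\log$. For a finite-dimensional $\mathbb Q$-subspace $V\subseteq M/K$, with a basis lifted to a tuple $a$, put
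$$d(V)=\operatorname{trdeg}K(a,e^a)/K-\dim V.$$
This is independent of the choices. It is nonnegative by Theorem 6.1, and it satisfies
$$d(V\cap V')+d(V+V')\le d(V)+d(V').\tag{3}$$

Let $c$ be a nonsingular zero. There are finitely many such zeros, so $c\in M^n$. Let $a_1,\dots,a_r$ list first the entries of $c$, and then the values at $c$ of the arguments of $\exp$ in the system, innermost first. Put
$$K'=K(c,e^{a_1},\dots,e^{a_r}).$$
Differentiating the system and inverting its Jacobian shows that $K'$ is admissible. By maximality of $K$, it suffices to show that each $B_m$ is algebraically independent over $K'$.

Let $Y_j\subseteq M/K$ be spanned by $a_1,\dots,a_j$, and put $Y=Y_r$. For $j\le n$ we have $d(Y_j)\le n$. For $j>n$, the element $a_j$ lies in $K(c,e^{a_1},\dots,e^{a_{j-1}})$, so $d(Y_j)\le d(Y_{j-1})$. Thus $d(Y_j)\le k$ for every $j$.

A $K$-derivation $\zeta$ of $K'$ satisfying $\zeta e^{a_j}=e^{a_j}\zeta a_j$ for all $j$ kills $c$, by nonsingularity, and is therefore zero. It suffices to impose these linear conditions for a subfamily of the $a_j$ forming a basis of $Y$. Hence $\operatorname{trdeg}K'/K\le\dim Y$, and so $d(Y)=0$.

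Fix $m\in X$ and use the notation $A,b,x,y$ of §3. As $y$ is algebraically independent over $K$, the span $U$ of the entries of $x$ in $M/K$ has dimension $N$. A subspace $W\subseteq U$ of dimension $l$ is spanned by the entries of $Rx$, for some integer $l\times N$ matrix $R$ of rank $l$. Up to scaling rows, the Jacobian of $(Rx,e^{Rx})$ with respect to $y$ over $K$ is
$$\begin{pmatrix}RA\\R\operatorname{diag}(y)^{-1}\end{pmatrix}.$$
The entries of $A$, and hence those of $RA$, are algebraically independent over $\mathbb Q(y)$. So this matrix has rank $\min(2l,N)$, and
$$d(W)=\min(l,N-l).\tag{4}$$

Suppose that $y$ is algebraically dependent over $K'$. Then
$$\dim(U+Y)\le\operatorname{trdeg}K'(y)/K<N+\dim Y,$$
so $U\cap Y\ne0$. By (3), $d(U\cap Y)=0$. By (4), this forces $U\subseteq Y$.

The spaces $U\cap Y_j$ now increase from $0$ to $U$, gaining at most one dimension at each step. One of them has dimension $k+1$. For that space, (4) gives $d=k+1$, whereas (3) gives $d\le k$. This contradiction completes the proof. ∎

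**Corollary 6.3.** *For any $k$, the theory consisting of*

- *RCF and the universal theory of $\mathbb R_{\exp}$,*
- *the intermediate value and Rolle schemes for one-variable terms with parameters, and*
- *all sentences in at most $k$ variables true in $\mathbb R_{\exp}$*

*has an archimedean model defining $\mathbb Z$. It is therefore incomplete, and all its subtheories are undecidable.*

*Proof.* Take $K$ as above, increasing $k$ as in the proof of Theorem 5.2. Only the two schemes remain to be checked. Terms are analytic, so an isolated zero of a one-variable term is a simple zero of the term or of one of its derivatives. By Theorem 6.2, it lies in $K$.

Applied to denominators, this shows that a term defined throughout a closed interval of $K$ is defined on the corresponding real interval. Applied to the term and to its derivative, it transfers the two schemes from $\mathbb R$ to $K$. Undecidability follows from Theorem 1.4. ∎

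**Example 6.4.** We close with two applications and two questions.

1. Corollary 5.3 applies to the real field with $\sin|_{[0,1]}$, with an irrational power function, or with any family of Pfaffian functions. Macintyre and Wilkie [10] proved that $\mathbb R_{\exp}$ is decidable under Schanuel's conjecture. Whatever the status of that conjecture, each finitely axiomatised part of its theory is undecidable.

2. Assuming Schanuel's conjecture, Berarducci and Gallinaro [2] axiomatise $\mathbb R_{\exp}$ by the scheme of definable completeness together with the differential equation for $\exp$. By Corollary 6.3, the instances of that scheme in a bounded number of variables never suffice.

3. Does Theorem 5.2 have an analogue for RCF, in which the model is no longer required to be real closed? Our method would need the general polynomial equation not to be solvable by algebraic functions of boundedly many variables. That is a form of Hilbert's thirteenth problem, on which §4 gives no information.

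4. Is an o-minimal theory finitely undecidable as soon as it defines an infinite field, even when that field is not the whole universe? We leave this open.

## References

[1] J. Ax, On Schanuel's conjectures, *Ann. of Math.* 93 (1971), 252–268.

[2] A. Berarducci and F. Gallinaro, On the elementary theory of the real exponential field, arXiv:2603.08365 (2026).

[3] S. Bochner and W. T. Martin, *Several Complex Variables*, Princeton University Press, 1948.

[4] B. I. Dahn and H. Wolter, On the theory of exponential fields, *Z. Math. Logik Grundlag. Math.* 29 (1983), 465–480.

[5] L. van den Dries, *Tame Topology and O-minimal Structures*, Cambridge University Press, 1998.

[6] A. Fornasiero and E. Kaplan, Generic derivations on o-minimal structures, *J. Math. Log.* 21 (2021); arXiv:1905.07298.

[7] A. Gabrielov, Counterexamples to quantifier elimination for fewnomial and exponential expressions, *Mosc. Math. J.* 7 (2007), 453–460.

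[8] E. Hrushovski, Finitely axiomatizable $\aleph_1$ categorical theories, *J. Symb. Logic* 59 (1994), 838–844.

[9] J. Kirby, Exponential algebraicity in exponential fields, *Bull. Lond. Math. Soc.* 42 (2010), 879–890.

[10] A. Macintyre and A. J. Wilkie, On the decidability of the real exponential field, in *Kreiseliana*, A K Peters, 1996, 441–467.

[11] S. Randriambololona, O-minimal structures: low arity versus generation, *Illinois J. Math.* 49 (2005); arXiv:1303.4419.

[12] A. Rennet, The non-axiomatizability of o-minimality, *J. Symb. Logic* 79 (2014); arXiv:1203.2715.

[13] M. Rosenlicht, On Liouville's theory of elementary functions, *Pacific J. Math.* 65 (1976), 485–492.

[14] A. Shlapentokh and C. Videla, Definability and decidability in infinite algebraic extensions, *Ann. Pure Appl. Logic* 165 (2014), 1243–1262.

[15] A. Tarski, A. Mostowski and R. M. Robinson, *Undecidable Theories*, North-Holland, 1953.

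[16] B. Tyrrell, Finite Undecidability in Fields I: NIP Fields, arXiv preprint (2022).

[17] A. J. Wilkie, Model completeness results for expansions of the ordered field of real numbers by restricted Pfaffian functions and the exponential function, *J. Amer. Math. Soc.* 9 (1996), 1051–1094.

[18] H. Wolter, Some results about exponential fields (survey), *Mém. Soc. Math. France* 16 (1984), 85–94.

[19] M. Ziegler, Einige unentscheidbare Körpertheorien, *Enseign. Math.* 28 (1982), 269–280.
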